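\documentclass[10pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathcal D}
\newcommand{\Prob}{\mathbb P}
\newcommand{\logp}{\log^+}
\newcommand{\weak}{\Rightarrow}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

\title[Small-Order Derivatives by Block Resampling]{A Short Proof of Convergence for Small-Order Derivatives of Polynomials with Independent Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
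We give a short proof of Zhu's theorem that, almost surely, $o(n)$ differentiations preserve the limiting zero distribution of a polynomial with $n$ i.i.d. complex roots. A single argument, based on resampling blocks of roots, covers every Borel probability law.
\end{abstract}
\maketitle

\section{Introduction}
Fix a Borel probability measure $\mu$ on $\C$, draw $X_1,X_2,\ldots$ independently from $\mu$, and put
\[P_n(z):=\prod_{j=1}^n(z-X_j).\]
Writing $[Z(p)]$ for the measure that counts the zeros of a polynomial $p$ with multiplicity, we study
\[\mu_{n,k}:=\frac{1}{n-k}[Z(P_n^{(k)})],\qquad 0\le k<n.\]

The purpose of this paper is to give a simple proof of the following theorem.
\begin{theorem}\label{thm:main}
For every $\mu$, there is an event of probability one on which
\[\mu_{n,k_n}\weak\mu\]
for all integer sequences $0\le k_n<n$ with $k_n=o(n)$. Here $\weak$ denotes weak convergence.
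\end{theorem}

Almost sure convergence for each deterministic sequence $k_n=o(n)$ is the main theorem of Zhu~\cite{Zhu26}. That one event serves for all sequences is a by-product of our argument.

The question for $k=1$ goes back to Pemantle and Rivin~\cite{PR13}, who treated laws of finite $1$-energy. After work of Subramanian~\cite{Sub12} on the unit circle, the case $k=1$ was settled for all laws by Kabluchko~\cite{Kab15} in probability, and by Angst, Malicet, and Poly~\cite{AMP24} almost surely.

Derivatives of fixed higher order were handled by Cheung, Ng, Tsai, and Yam~\cite{CNTY15} on the unit circle. For general laws they were handled by Byun, Lee, and Reddy~\cite{BLR22} in probability and by Michelen and Vu~\cite{MV24b} almost surely. Michelen and Vu~\cite{MV24a} also reached orders up to $\log n/(5\log\log n)$ in probability. Angst, Nguyen, and Poly~\cite{ANP26} reached $o(n)$ for discrete laws, and $o(n/\log n)$ under a dimension condition.

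Independently of Zhu, Jalowy~\cite{Jal26} covered $k_n=o(n)$ by leave-one-out recursions and martingale concentration, with rates for bounded, compactly supported densities. He assumes logarithmic moments of order greater than two, both at infinity and uniformly around finite points, which excludes atoms, for example. The only earlier proof for arbitrary $\mu$ that we know of is Zhu's, and it has two cases. If a polar set carries $\mu$, it uses removability of polar singularities. Otherwise it extracts a component of $\mu$ with locally bounded potential and controls a block of consecutive derivatives, using Warren's bound on sign patterns and the Vapnik--Chervonenkis inequality. The proof below has no case distinction and needs none of these tools.

\subsection{Proof strategy and organization}
By compactness of subharmonic functions, it is enough to show that on any fixed small disk $D$, the maximum of $|P_n^{(k_n)}|/k_n!$ is not exponentially smaller than that of $|P_n|$. If it were, $P_n$ would be exponentially close on $D$ to a Taylor polynomial $T$ of degree less than $k_n$. The sum
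\[\frac{P_n'(z)}{P_n(z)}=\sum_{j=1}^n\frac{1}{z-X_j}\]
would then be well approximated by $T'/T$, a sum of the same kind with only $o(n)$ terms.

We introduce a cost that measures how many terms such an approximation needs. Moving one root, however far, changes the cost by at most $2$. The cost is therefore concentrated, and we only need its mean to be of order $n$. For this, split the roots into $L$ blocks and replace each block in turn by \emph{the same} fresh block $W$. An integer combination of the original logarithmic derivative and the $L$ new ones equals $L\sum_i(z-W_i)^{-1}$, up to rounding. This function has total residue about $n$ but only about $n/L$ poles. If all $L+1$ costs were small, a short correction would make it exponentially small on $D$. Having few poles, the corrected function would also be small on a large circle, contrary to the residue theorem.

Several ingredients come from earlier work. The plan of excluding a gap between two limiting potentials is that of~\cite{Zhu26}. We compare the potentials through maxima on shrinking disks, as Eremenko does for the first derivative in~\cite[Theorem~2]{Ere22}, a result found jointly with Sodin. Lemma~\ref{lem:growth} is a weak form of the classical Cartan estimate, and \eqref{eq:wronskian} is the identity familiar from the proof of the Mason--Stothers theorem. Resampled roots appear in the decoupling argument of~\cite{MV24b}, and concentration is applied to Stieltjes transforms in~\cite{Jal26}. To our knowledge, the cost and the block argument for its mean are new.

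Section~\ref{sec:prelim} contains a growth estimate and the reduction to disks. The lower bound on disks is proved in Section~\ref{sec:resampling}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}. Beyond elementary complex analysis and probability, we quote only two textbook results, Propositions~\ref{prop:compactness} and~\ref{prop:mcdiarmid}.

\section{Preliminaries on rational functions and potentials}\label{sec:prelim}
All disks are closed and have positive radius. For a disk $D$ of area $|D|$, set
\[\|f\|_D:=\max_D|f|,\qquad \avg{h}_D:=\frac{1}{|D|}\int_Dh(z)\,d^2z.\]
Let $\D$ be the countable family of disks with center in $\Q+i\Q$ and rational radius at most $1$. For $t\ge0$, put $\logp t:=\log\max\{1,t\}$.

\subsection{A growth estimate for rational functions}
\begin{lemma}\label{lem:growth}
Let $D$ be a disk and $R>0$. There is a constant $C=C(D,R)>0$ with the following property. If a rational function $f\not\equiv0$ has at most $d$ zeros and poles in $\C$ altogether, counted with multiplicity, then for some $r\in[R,R+1]$ it has no pole on $\{|z|=r\}$ and
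\[\sup_{|z|=r}\log|f(z)|\le\avg{\log|f|}_D+Cd.\]
\end{lemma}
\begin{proof}
Put $\ell_w(z):=\log\frac{|z-w|}{1+|w|}$ and
\[C:=\sup_{w\in\C}\left(\avg{|\ell_w|}_D+\int_R^{R+1}\sup_{|z|=r}|\ell_w(z)|\,dr\right).\]
This is finite. Indeed, $\ell_w\to0$ locally uniformly as $w\to\infty$. For $w$ in a bounded set, use
\[\log\frac{\bigl|r-|w|\bigr|}{1+|w|}\le\ell_w(z)\le\log(1+r),\qquad |z|=r,\]
and the local integrability of the logarithm on the plane and on the line.

Factoring $f$ expresses $\log|f|$ as a constant plus at most $d$ terms $\pm\ell_w$. Hence
\[\int_R^{R+1}\sup_{|z|=r}\log|f(z)|\,dr-\avg{\log|f|}_D\le Cd,\]
because the constant cancels. Choose $r$ at which the integrand is at most its mean. The supremum is then finite, so the circle contains no pole.
\end{proof}

\subsection{Comparison of logarithmic potentials}
\begin{proposition}[{\cite[Theorem~4.1.9]{Hor90}}]\label{prop:compactness}
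Let $u_n\not\equiv-\infty$ be subharmonic functions on $\C$ that are locally uniformly bounded above. Then some subsequence either converges in $L^1_{\rm loc}(\C)$ to a subharmonic function $u$, or tends locally uniformly to $u\equiv-\infty$. In both cases, $\limsup_n\max_Ku_n\le\max_Ku$ along this subsequence for every nonempty compact set $K$.
\end{proposition}

Along such a subsequence, every interior point $z$ of a disk $D$ satisfies
\begin{equation}\label{eq:maxima}
u(z)\le\liminf_n\max_Du_n\le\limsup_n\max_Du_n\le\max_Du.
\end{equation}
The first inequality is trivial if $u\equiv-\infty$. Otherwise it follows from $u(z)\le\avg{u}_B=\lim_n\avg{u_n}_B$, where $B\subset D$ is a disk centered at $z$.

\begin{lemma}\label{lem:criterion}
Let $p_n$ be polynomials of degree $n$, and let $0\le k_n<n$ with $k_n=o(n)$. Suppose that
\begin{equation}\label{eq:criterion}
\liminf_{n\to\infty}\frac1n\log\frac{\|p_n^{(k_n)}\|_D}{k_n!\,\|p_n\|_D}\ge0\qquad\text{for every }D\in\D.
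\end{equation}
Then $\frac1n[Z(p_n^{(k_n)})]-\frac1n[Z(p_n)]\to0$ vaguely.
\end{lemma}
\begin{proof}
Multiply $p_n$ by a constant so that $\max_{|z|\le1}|p_n|=1$, and consider the subharmonic functions
\[\varphi_n:=\frac1n\log|p_n|,\qquad\psi_n:=\frac1n\log\frac{|p_n^{(k_n)}|}{k_n!}.\]
The maximum principle for $z^np_n(1/z)$ gives $\varphi_n(z)\le\logp|z|$. If $D$ is any disk, $r$ is its radius, and $2D$ is the concentric disk of radius $2r$, then Cauchy's estimate gives
\begin{equation}\label{eq:cauchy}
\max_D\psi_n\le\max_{2D}\varphi_n-\frac{k_n}{n}\log r.
\end{equation}
So Proposition~\ref{prop:compactness} applies to both sequences. Given any subsequence, pass to a further one along which they have limits $\varphi$ and $\psi$ in the sense of that proposition. Since $\max_{|z|\le1}\varphi_n=0$, we have $\varphi\not\equiv-\infty$.

Let $z\in\C$ lie in the interior of $D\in\D$. Combining \eqref{eq:maxima} first with \eqref{eq:cauchy} and then with \eqref{eq:criterion}, we get
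\[\psi(z)\le\max_{2D}\varphi,\qquad\varphi(z)\le\max_D\psi.\]
Let $D$ shrink to $z$. Upper semicontinuity yields $\psi(z)=\varphi(z)$. In particular $\psi\not\equiv-\infty$, so both limits hold in $L^1_{\rm loc}(\C)$. As the initial subsequence was arbitrary, $\psi_n-\varphi_n\to0$ in $L^1_{\rm loc}(\C)$ along the full sequence. Therefore
\[\frac1n[Z(p_n^{(k_n)})]-\frac1n[Z(p_n)]=\frac{1}{2\pi}\Delta(\psi_n-\varphi_n)\to0\]
as distributions. These signed measures have total variation at most $2$, so they also tend to zero vaguely.
\end{proof}

\section{The lower bound on disks: block resampling}\label{sec:resampling}
Throughout this section, $D\in\D$ and $\varepsilon>0$ are fixed.

\subsection{An approximation cost with bounded differences}
For a finite tuple $x=(x_j)$ of complex numbers, write
\[S_x(z):=\sum_j\frac{1}{z-x_j}.\]

\begin{definition}[Approximation cost]
A \emph{signed sum of length $s\ge0$} is an expression
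\[g(z)=\sum_{i=1}^s\frac{\sigma_i}{z-w_i},\qquad\sigma_i\in\{-1,1\},\quad w_i\in\C,\]
where the $w_i$ may repeat. The \emph{cost} of $x\in\C^n$ is
\[\Lambda_n(x):=\inf\left\{s+\avg{\logp\bigl(e^{\varepsilon n}|S_x-g|\bigr)}_D:\ s\ge0,\ g\text{ a signed sum of length }s\right\}.\]
\end{definition}

The choice $g=S_x$ shows that $0\le\Lambda_n\le n$. The map $x\mapsto S_x$ is continuous into $L^1(D)$ and $\logp$ is Lipschitz. Thus $\Lambda_n$ is an infimum of continuous functions, so it is upper semicontinuous and hence Borel.

Suppose that $x$ and $y$ differ only in coordinate $j$. Given $g$, the signed sum $\tilde g:=g+(z-y_j)^{-1}-(z-x_j)^{-1}$ has two more terms and satisfies $S_y-\tilde g=S_x-g$. By symmetry,
\begin{equation}\label{eq:lipschitz}
|\Lambda_n(x)-\Lambda_n(y)|\le2.
\end{equation}
This will allow us to apply McDiarmid's inequality with no condition on $\mu$.

\begin{proposition}[{\cite[Lemma~1.2]{McD89}}]\label{prop:mcdiarmid}
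Let $X$ be a random vector in $\C^n$ with independent coordinates, and let $F:\C^n\to\R$ be a Borel function that changes by at most $b>0$ when any one coordinate is changed. Then, for $t>0$,
\[\Prob\bigl(|F(X)-\E F(X)|\ge t\bigr)\le2\exp\left(-\frac{2t^2}{nb^2}\right).\]
\end{proposition}

\subsection{A small derivative forces a small cost}
\begin{lemma}\label{lem:small-cost}
There is a constant $C_1=C_1(D)>0$ such that the following holds whenever $n\ge2$ and $e^{\varepsilon n}\ge2$. If $x\in\C^n$, $P(z)=\prod_{j=1}^n(z-x_j)$, $0\le k<n$, and
\[\|P^{(k)}\|_D\le e^{-\varepsilon n}k!\,\|P\|_D,\]
then $\Lambda_n(x)\le C_1(k+\log n)$.
\end{lemma}
\begin{proof}
The hypothesis forces $k\ge1$. Let $T$ be the Taylor polynomial of $P$ through order $k-1$ at the center of $D$, and let $H:=P-T$, which has degree $n$. Since $D$ has radius at most $1$, the integral form of the remainder gives
\[\|H\|_D\le\frac{\|P^{(k)}\|_D}{k!}\le e^{-\varepsilon n}\|P\|_D.\]
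Hence $\|T\|_D\ge\frac12\|P\|_D>0$ and $e^{\varepsilon n}\|H\|_D\le2\|T\|_D$. The function $g:=T'/T$ is a signed sum of length $\deg T<k$, and
\begin{equation}\label{eq:wronskian}
S_x-g=\frac{P'}{P}-\frac{T'}{T}=\frac HT\left(\frac{H'}{H}-\frac{P'}{P}\right).
\end{equation}
Consequently, at all but finitely many points of $D$,
\[\logp\bigl(e^{\varepsilon n}|S_x-g|\bigr)\le\log\frac{\|T\|_D}{|T|}+\log\left(1+2\left|\frac{H'}{H}-\frac{P'}{P}\right|\right).\]

We average the two terms over $D$. Fix $R$ with $D\subset\{|z|\le R\}$. By the maximum principle and Lemma~\ref{lem:growth} applied to $T$, the first average is at most $C(D,R)k$. For the second, note that $H'/H-P'/P$ is a signed sum of length $2n$, and that $\kappa:=\sup_{w\in\C}\avg{|z-w|^{-1}}_D$ is finite. By concavity of the logarithm, the second average is at most $\log(1+4\kappa n)$. Thus
\[\Lambda_n(x)\le k+C(D,R)k+\log(1+4\kappa n).\qedhere\]
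\end{proof}

\subsection{The expected cost grows linearly}
\begin{lemma}[Block resampling]\label{lem:mean}
There is $c=c(\mu,D,\varepsilon)>0$ such that $\E\Lambda_n(X_1,\ldots,X_n)\ge cn$ for all large $n$.
\end{lemma}
\begin{proof}
Choose $R$ with $\mu(\{|z|<R\})\ge1/2$, and let $C=C(D,R)$ be as in Lemma~\ref{lem:growth}. Fix an integer $L\ge4C/\varepsilon$ and put $m:=\lfloor n/L\rfloor$. Split $X^0:=(X_1,\ldots,X_n)$ into $L$ blocks of length $m$ and a remainder $V$ of length less than $L$. Let $W=(W_1,\ldots,W_m)$ consist of further independent samples from $\mu$. For $1\le l\le L$, obtain $X^l$ from $X^0$ by replacing the $l$-th block with $W$. Each $X^l$ has the same law as $X^0$. An entry of one of the original blocks survives in exactly $L-1$ of the tuples $X^1,\ldots,X^L$, so
\begin{equation}\label{eq:blocks}
\sum_{l=1}^LS_{X^l}-(L-1)S_{X^0}=LS_W+S_V.
\end{equation}

Define
\[A:=\sum_{l=0}^L\bigl(\Lambda_n(X^l)+1\bigr),\qquad N:=\#\{i:|W_i|<R\},\qquad c_0:=\frac{\varepsilon}{4(2C+1)}.\]
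We claim that, once $n$ exceeds a deterministic threshold, every outcome satisfies
\begin{equation}\label{eq:claim}
A\ge\min\{N,c_0n\}.
\end{equation}
This suffices. Indeed, $N\le n$ and $\E N\ge m/2$, so taking expectations gives
\[(L+1)\bigl(\E\Lambda_n(X^0)+1\bigr)\ge\tfrac12\min\{1,c_0\}\lfloor n/L\rfloor,\]
and $L$ does not depend on $n$.

To prove \eqref{eq:claim}, fix an outcome with $A<N$. By the definition of the cost, there are signed sums $g_l$ of lengths $s_l$ whose errors $E_l:=S_{X^l}-g_l$ satisfy
\begin{equation}\label{eq:budget}
\sum_{l=0}^L\left(s_l+\avg{\logp\bigl(e^{\varepsilon n}|E_l|\bigr)}_D\right)\le A.
\end{equation}
Combine the errors as in \eqref{eq:blocks} to form the rational function
\[G:=\sum_{l=1}^LE_l-(L-1)E_0=LS_W+S_V-\sum_{l=1}^Lg_l+(L-1)g_0.\]
It has three properties.
\begin{enumerate}
\item \emph{$G$ is not small on large circles.} For $r\ge R$, the second expression shows that the residues of $G$ in $\{|z|<r\}$ add up to an integer that is at least $LN-L\sum_{l=0}^Ls_l\ge L(N-A)>0$. Thus $G\not\equiv0$. If the circle $\{|z|=r\}$ contains no pole, the residue theorem gives $\sup_{|z|=r}|G|\ge1/r$.
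\item \emph{$G$ has few zeros and poles.} By the same expression, its poles are simple and number at most $m+L+A$. Since $G$ vanishes at infinity, it has fewer zeros in $\C$ than poles.
\item \emph{$G$ is small on $D$.} The first expression gives $|G|\le2L\max_l|E_l|$, and hence
\[\log|G|\le-\varepsilon n+\log(2L)+\sum_{l=0}^L\logp\bigl(e^{\varepsilon n}|E_l|\bigr).\]
By \eqref{eq:budget}, $\avg{\log|G|}_D\le-\varepsilon n+\log(2L)+A$.
\end{enumerate}
Applying Lemma~\ref{lem:growth} to $G$ and inserting these three facts, we obtain
\[-\log(R+1)\le-\varepsilon n+\log(2L)+A+2C(m+L+A).\]
The choice of $L$ ensures that $2Cm\le\varepsilon n/2$. Therefore
\[(2C+1)A\ge\frac{\varepsilon n}{2}-2CL-\log\bigl(2L(R+1)\bigr)\ge\frac{\varepsilon n}{4}\]
for all $n$ beyond a threshold depending only on $\varepsilon,C,L,R$. This says that $A\ge c_0n$, and \eqref{eq:claim} follows.
\end{proof}

\begin{corollary}\label{cor:lower}
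There are $\delta,c'>0$, depending on $\mu,D,\varepsilon$, such that for all large $n$,
\[\Prob\left(\|P_n^{(k)}\|_D\le e^{-\varepsilon n}k!\,\|P_n\|_D\text{ for some }0\le k\le\delta n\right)\le2e^{-c'n}.\]
\end{corollary}
\begin{proof}
Take $C_1$ and $c$ from Lemmas~\ref{lem:small-cost} and~\ref{lem:mean}, and let $\delta:=\min\{1/2,c/(4C_1)\}$. For large $n$, the event in question implies
\[\Lambda_n(X_1,\ldots,X_n)\le C_1(\delta n+\log n)\le\frac{cn}{2}\le\E\Lambda_n(X_1,\ldots,X_n)-\frac{cn}{2}.\]
By \eqref{eq:lipschitz} and Proposition~\ref{prop:mcdiarmid}, this has probability at most $2e^{-c^2n/8}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the strong law of large numbers, $\frac1n[Z(P_n)]\weak\mu$ almost surely. By Corollary~\ref{cor:lower} and the Borel--Cantelli lemma, it is also almost surely true that for every $D\in\D$ and every rational $\varepsilon>0$, all sufficiently large $n$ satisfy
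\[\|P_n^{(k)}\|_D>e^{-\varepsilon n}k!\,\|P_n\|_D,\qquad0\le k\le\delta(\mu,D,\varepsilon)\,n.\]

Fix an outcome with both properties, and let $k_n=o(n)$ be any sequence as in the theorem. For each pair $(D,\varepsilon)$, the order $k_n$ eventually lies in the displayed range. Hence \eqref{eq:criterion} holds with $p_n=P_n$, and Lemma~\ref{lem:criterion} gives
\[\frac{n-k_n}{n}\,\mu_{n,k_n}=\frac1n[Z(P_n^{(k_n)})]\to\mu\qquad\text{vaguely}.\]
Since $k_n/n\to0$, the probability measures $\mu_{n,k_n}$ converge vaguely to the probability measure $\mu$. They therefore converge weakly.
\end{proof}

\begin{thebibliography}{CNTY15}

\bibitem[AMP24]{AMP24}
J.~Angst, D.~Malicet, and G.~Poly, \emph{Almost sure behavior of the critical points of random polynomials}, Bull. Lond. Math. Soc. \textbf{56} (2024), 767--782.

\bibitem[ANP26]{ANP26}
J.~Angst, O.~Nguyen, and G.~Poly, \emph{Convergence of higher derivatives of random polynomials with independent roots}, arXiv:2601.01212, 2026.

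\bibitem[BLR22]{BLR22}
S.-S.~Byun, J.~Lee, and T.~R.~Reddy, \emph{Zeros of random polynomials and their higher derivatives}, Trans. Amer. Math. Soc. \textbf{375} (2022), 6311--6335.

\bibitem[CNTY15]{CNTY15}
P.-L.~Cheung, T.~W.~Ng, J.~Tsai, and S.~C.~P.~Yam, \emph{Higher-order, polar and Sz.-Nagy's generalized derivatives of random polynomials with independent and identically distributed zeros on the unit circle}, Comput. Methods Funct. Theory \textbf{15} (2015), 159--186.

\bibitem[Ere22]{Ere22}
A.~Eremenko, \emph{Zeros and coefficients}, arXiv:2209.12022, 2022.

\bibitem[H\"or90]{Hor90}
L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, Berlin, 1990.

\bibitem[Jal26]{Jal26}
J.~Jalowy, \emph{Heat flow and repeated differentiation of polynomials with i.i.d. roots}, arXiv:2609.24867, 2026.

\bibitem[Kab15]{Kab15}
Z.~Kabluchko, \emph{Critical points of random polynomials with independent identically distributed roots}, Proc. Amer. Math. Soc. \textbf{143} (2015), 695--702.

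\bibitem[McD89]{McD89}
C.~McDiarmid, \emph{On the method of bounded differences}, Surveys in combinatorics, 1989, London Math. Soc. Lecture Note Ser., vol.~141, Cambridge Univ. Press, 1989, pp.~148--188.

\bibitem[MV24a]{MV24a}
M.~Michelen and X.-T.~Vu, \emph{Zeros of a growing number of derivatives of random polynomials with independent roots}, Proc. Amer. Math. Soc. \textbf{152} (2024); arXiv:2212.11867.

\bibitem[MV24b]{MV24b}
M.~Michelen and X.-T.~Vu, \emph{Almost sure behavior of the zeros of iterated derivatives of random polynomials}, Electron. Commun. Probab. \textbf{29} (2024); arXiv:2307.06788.

\bibitem[PR13]{PR13}
R.~Pemantle and I.~Rivin, \emph{The distribution of zeros of the derivative of a random polynomial}, Advances in combinatorics, Springer, 2013, pp.~259--273.

\bibitem[Sub12]{Sub12}
S.~D.~Subramanian, \emph{On the distribution of critical points of a polynomial}, Electron. Commun. Probab. \textbf{17} (2012), no.~37, 1--9.

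\bibitem[Zhu26]{Zhu26}
H.~Zhu, \emph{Convergence for small-order derivatives of random polynomials with independent roots}, arXiv:2609.15984, 2026.

\end{thebibliography}

\end{document}
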